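\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bX}{\mathbb X}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\setminus}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Polar degree and polar branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{32S30, 14C17, 32S50}
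\keywords{polar degree, polar curves, nonisolated singularities, singularities at infinity}

\begin{abstract}
We give a short proof of the theorem of Siersma and Tib\u ar which splits the polar degree of a projective hypersurface with arbitrary singularities into non-negative local terms. The splitting comes from Euler's relation, restricted to the branches of a polar curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $V:=\{f=0\}\subset\bP^n$, $n\ge2$, where $f$ is a complex homogeneous polynomial of degree $d\ge1$, and write $f_i:=\partial f/\partial x_i$. The \emph{polar degree} $\pol(V)$ is the number of points in a general fibre of the map
\[
\grad f=[f_0:\cdots:f_n]\ :\ \bP^n\m\{f_0=\cdots=f_n=0\}\longrightarrow\check\bP^n .
\]

Dolgachev \cite{Do} found the reduced plane curves with $\pol(V)=1$. Dimca and Papadima \cite{DP} identified $\pol(V)$ with the Betti number $b_{n-1}(V\m\cH)$, for a general hyperplane $\cH$. For isolated singularities, Huh \cite{Huh} let $\cH$ pass through a singular point, and bounded $\pol(V)$ from below by the Milnor number of the slice, unless $V$ is a cone with apex at that point. Siersma and Tib\u ar then obtained an exact formula, with no restriction on the singularities:

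\medskip
\noindent\textbf{Theorem} \cite[Theorem 5.4]{ST}.
\emph{For every hypersurface $V\subset\bP^n$ and every admissible hyperplane $\cH$,}
\begin{equation}\label{eq:main}
\pol(V)=\alpha(V,\cH)+\beta(V,\cH).
\end{equation}

\noindent Here $P$ denotes the polynomial which $f$ induces on $\bC^n=\bP^n\m\cH$, and
\begin{equation}\label{eq:ab}
\begin{aligned}
\alpha(V,\cH)&:=\sum_{p\in V\cap\cH}\alpha_p(V,\cH),\\
\beta(V,\cH)&:=\sum_{p\in(\Sing P)\m V}\mu_p(P)\ +\sum_{p\in V\cap\cH}\ \sum_{t\ne0}\lambda(p,t).
\end{aligned}
\end{equation}
The $\alpha_p(V,\cH)$ are Milnor--L\^e numbers of the slice, the $\mu_p(P)$ are Milnor numbers, and the $\lambda(p,t)$ are the polar multiplicities of $P$ at infinity. The definitions are recalled in \S\ref{s:adm} and \S\ref{s:branches}.

The proof in \cite{ST}, the only one we know of, is topological. It constructs a partial Thom stratification at infinity, computes the homology of a tube around $P^{-1}(0)$ by the theory of vanishing cycles at infinity \cite{Ti}, and uses a pencil to compare $\cH$ with a general hyperplane, to which the formula of Dimca and Papadima applies.

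\smallskip

We prove \eqref{eq:main} without any of these steps, by counting the solutions of $\grad f=\xi$ as the hyperplane $\xi$ tends to $\cH$. A critical point $p\notin V$ of $P$ attracts $\mu_p(P)$ solutions. The others tend to points $p\in V\cap\cH$, and if $\xi$ moves in a pencil they travel along the branches of a polar curve. Let $s$ and $g$ be the affine equations of $\cH$ and $V$ at $p$, let $\tau=g/s^d$ be the local expression of $P$, and let $\varphi$ be the parameter of the pencil. On each branch, Euler's relation becomes
\begin{equation}\label{eq:key}
\varphi\,\frac{g'}{g}=-\,s\,\frac{\tau'}{\tau}.
\end{equation}
The order of $\varphi$ counts the solutions, the order of $s$ gives $\alpha$, and the order of $\tau'/\tau$ gives $\lambda$. Thus $p$ attracts exactly $\alpha_p(V,\cH)+\sum_{t\neq0}\lambda(p,t)$ solutions. This is Theorem \ref{t:main}, a point by point version of \eqref{eq:main}. In \S\ref{s:bounds} we recover from it the lower bounds of \cite{Huh} and \cite{ST}.

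\smallskip

Apart from standard facts on finite maps and Milnor fibres, we quote one general theorem, which \cite{ST} also uses: Whitney stratifications satisfy Thom's condition. Topology enters only in Lemma \ref{l:Le}, the classical expression of $\alpha_p(V,\cH)$ as a polar multiplicity, whose proof we include.

The method has precedents. Differentiating along a polar branch and comparing orders goes back to Teissier \cite[Ch.~II, Prop.~1.2]{Te}. The work closest to ours is that of Maxim and Tib\u ar \cite{MT}, which follows \cite{MRW}. They count, by orders along polar branches, the Morse points of a general linear deformation of a polynomial which tend to a given point, possibly at infinity. We make a count of this kind for the projective gradient map.

\section{Admissible hyperplanes, and local degrees of the gradient}\label{s:adm}

\subsection{Admissibility.}
We fix a Whitney stratification of $V$ by finitely many complex algebraic strata. The polynomial $f$ need not be reduced. A hyperplane is \emph{tangent to $V$ at $q\in V$} if it contains $q$ and the tangent space at $q$ of the stratum through $q$. Let $\cH:=\{x_n=0\}$ and $P:=f(x_0,\dots,x_{n-1},1)$, and set
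\begin{align*}
S&:=\{q\in V\mid \cH\text{ is tangent to $V$ at }q\},\\
K&:=\{q\in\bP^n\m V\mid f_0(q)=\cdots=f_{n-1}(q)=0\}.
\end{align*}
Thus $K$ is the part outside $V$ of the fibre of $\grad f$ over $\cH$. Euler's relation $\sum x_if_i=d\cdot f$ shows that $K\cap\cH=\emptyset$, so that $K=(\Sing P)\m V$.

\begin{definition}
The hyperplane $\cH$ is \emph{admissible} if $S$ and $K$ are finite.
\end{definition}

This is \cite[Definition 4.2]{ST}: the polar locus which is required there to have dimension at most $1$ is the closure of the affine cone over $K$.

\subsection{Local degrees.}
The result which we quote is the following.

\begin{theorem}[Thom's condition, \cite{Pa}, \cite{BMM}]\label{t:thom}
Let $h$ be a non-constant holomorphic function on a connected open subset of $\bC^N$, let $W$ be a stratum of a complex analytic Whitney stratification of $h^{-1}(0)$, and let $q\in W$. If $q_k\to q$ with $h(q_k)\ne0$, and if the hyperplanes $\ker \mathrm dh(q_k)$ converge, then their limit contains $T_qW$.
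\end{theorem}

Let $Z\subset\bP^n\times\check\bP^n$ be the closure of the graph of $\grad f$ over $\bP^n\m V$. It is irreducible of dimension $n$. Theorem \ref{t:thom}, applied to $f$ on $\bC^{n+1}\m\{0\}$ and to the cones over the strata of $V$, gives:
\begin{equation}\label{eq:tangent}
\text{if $(q,\xi)\in Z$ and $q\in V$, then $\xi$ is tangent to $V$ at $q$.}
\end{equation}

From now until the end of \S\ref{s:quant}, $\cH$ is admissible. Choose disjoint small open balls $B_p$ centred at the points $p\in S\cup K$, with $B_p\cap V=\emptyset$ for $p\in K$. As usual, the multiplicity of an isolated solution of $n$ equations in $n$ variables is the colength of the ideal they generate, or equivalently the local degree of the map they define.

\begin{proposition}\label{p:degree}
There are integers $m_p\ge0$, for $p\in S\cup K$, with sum $\pol(V)$ and with the following property. If $\xi$ is close to $\cH$ and is not tangent to $V$ at any point of $B_p$, then $\grad f=\xi$ has exactly $m_p$ solutions in $B_p\m V$, counted with multiplicity. These solutions tend to $p$ as $\xi\to\cH$.
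\end{proposition}

\begin{proof}
Let $\pi:Z\to\check\bP^n$ be the projection. By \eqref{eq:tangent}, we have $\pi^{-1}(\cH)\subset(S\cup K)\times\{\cH\}$. Since $Z$ is compact, the fibre $\pi^{-1}(\xi)$ approaches this finite set as $\xi\to\cH$. So for a small ball $\Omega$ around $\cH$, the set $\pi^{-1}(\Omega)$ is the disjoint union of the sets $Z_p:=Z\cap(B_p\times\Omega)$.

Each map $Z_p\to\Omega$ is therefore proper. Its fibres are compact analytic subsets of a ball, hence finite. As $Z_p$ is empty or of pure dimension $n$, this map is a branched covering of some degree $m_p\ge0$, and $m_p$ is the sum of the local degrees along any fibre (see e.g.\ \cite{Ch}). For $\xi$ as in the statement, \eqref{eq:tangent} shows that the fibre lies over $B_p\m V$, where $\pi$ is the map $\grad f$.

Finally, the part of $Z$ over $V$ has dimension less than $n$. A general fibre of $\pi$ misses it, and so consists of $\pol(V)$ points. Hence $\sum m_p=\pol(V)$.
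\end{proof}

\section{Vanishing cycles as orders along polar branches}\label{s:branches}

In this section we recall the invariants $\alpha_p(V,\cH)$ and $\lambda(p,t)$, and express both on the same curve. Fix $p\in V\cap\cH$ and an arbitrary affine chart $U\ni p$. We choose the coordinates so that $U=\{x_0\ne0\}$ and $p=[1:0:\cdots:0]$, keeping $\cH=\{x_n=0\}$. Setting $x_0=1$, we view the $f_i$ as functions on $U$ and put
\[
s:=x_n,\qquad g:=f(1,x_1,\dots,x_n),\qquad \tau:=g/s^d,\qquad\varphi:=f_0/f_n .
\]
The function $\tau$ is $P$ written in the chart $U$.

\subsection{The polar branches.}
Let $\Gamma$ be the closure in $U$ of
\[
\{f_1=\cdots=f_{n-1}=0\}\m V .
\]
The latter set consists of the points of $U\m V$ which $\grad f$ sends to the pencil $\{ax_0+bx_n=0\}$. The function $s$ has finitely many critical values on each stratum of $V\cap U$, and therefore:
\begin{equation}\label{eq:sard}
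\text{for small $c\ne0$, the hyperplane $\{s=c\}$ is nowhere tangent to $V$ in $U$.}
\end{equation}

\begin{lemma}\label{l:curve}
The germ of $\Gamma$ at $p$ is empty, or is a curve which meets $V$ only at $p$. It is empty if $p\notin S$.
\end{lemma}

\begin{proof}
Let $q\in\Gamma\cap V$. Taking a limit of values of $\grad f$ on $\Gamma\m V$, we see from \eqref{eq:tangent} that some member of the pencil is tangent to $V$ at $q$. This member must be $\{s=s(q)\}$. If $q$ is close to $p$, then $s(q)=0$ by \eqref{eq:sard}, so $q\in S$, and $q=p$ because $S$ is finite. As $V$ is a hypersurface, it follows that $\dim_p\Gamma\le1$. Since there are only $n-1$ equations, no component has dimension $0$.
\end{proof}

We list the branches $\gamma$ of $\Gamma$ at $p$, repeating each one as many times as its multiplicity in the scheme $\{f_1=\cdots=f_{n-1}=0\}$. We parametrize $\gamma$ by its normalization $(\bC,0)\to(\gamma,p)$. A prime denotes the derivative with respect to the parameter, and $\ord_\gamma$ the order at $0$. On $\gamma$, the chain rule and Euler's relation reduce to
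\begin{equation}\label{eq:two}
g'=f_n\,s',\qquad d\cdot g=f_0+s f_n .
\end{equation}
By Lemma \ref{l:curve}, $g$ vanishes on $\gamma$ only at $p$. So $g'\not\equiv0$, and neither $s$ nor $f_n$ is identically zero on $\gamma$. Nor is $f_0$, because $K$ is finite.

Let $h$ be a meromorphic function which is holomorphic along the punctured branches and has finite positive order on each of them. It takes a small value $c\neq0$ at exactly $\ord_\gamma h$ points of $\gamma$, and takes it simply. Since $\Gamma\m V$ is a complete intersection curve near $p$, we get the following count of the solutions near $p$ and outside $V$, with multiplicities:
\begin{equation}\label{eq:count}
\#\{f_1=\cdots=f_{n-1}=0,\ h=c\}=\sum_\gamma\ord_\gamma h .
\end{equation}

\subsection{The Milnor--L\^e number.}
Let $B\subset U$ be a small closed ball centred at $p$, and let $M_c:=B\cap V\cap\{s=c\}$. For small $c\ne0$, this is the Milnor--L\^e fibre of $s$ on $(V,p)$. It has the homotopy type of a bouquet of $(n-2)$-spheres \cite{Le}, and $\alpha_p(V,\cH)$ is by definition their number \cite[\S5.1]{ST}. Equivalently,
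\[
\chi(M_c)=1+(-1)^n\alpha_p(V,\cH).
\]
The next formula goes back to L\^e for a general linear form, and is recalled in \cite[Remark 5.1]{ST}. We give the usual argument, to show that no genericity is needed.

\begin{lemma}\label{l:Le}
$\alpha_p(V,\cH)=\sum_\gamma\ord_\gamma s$.
\end{lemma}

\begin{proof}
Let $\rho$ be the squared distance to $p$. Since $S$ is finite and $B$ is small, the restriction of $(s,\rho)$ to any stratum is a submersion to $\bC\times\bR$ at the points of $V\cap\cH\cap\partial B$. By Theorem \ref{t:thom} for $g$ and by compactness, there is $\eta>0$ such that
\begin{equation}\label{eq:subm}
\text{$(g,s,\rho)$ is a submersion along $\partial B\cap\{0<|g|\le\eta,\ |s|\le\eta\}$.}
\end{equation}
We may also assume that the polynomial $g_{|s=0}$ has no critical value in the punctured disk $D^*:=\{0<|z|\le\eta\}$. By Ehresmann's theorem, the compact manifolds with corners
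\[
T_c:=B\cap\{s=c,\ |g|\le\eta\}
\]
are then diffeomorphic to each other for all small $c$, including $c=0$.

Consider the proper map $g:T_c\m M_c\to D^*$. Its critical points are the points of $\Gamma$ in $T_c\m M_c$. Let $N_c$ be the sum of their Milnor numbers. Then $N_0=0$, and \eqref{eq:count} gives $N_c=\sum_\gamma\ord_\gamma s$ for small $c\ne0$. By \eqref{eq:subm} the fibres are transversal to $\partial B$. So the Euler characteristic of any fibre is that of a regular fibre, plus $(-1)^{n-1}$ times the sum of its Milnor numbers. The Euler characteristic with compact supports is additive, and that of $D^*$ is zero. Hence
\[
\chi(T_c)=\chi(M_c)+(-1)^{n-1}N_c .
\]
The left side does not depend on $c$. For $c=0$ the right side is $1$, since $M_0$ is a cone. Thus $\chi(M_c)=1+(-1)^nN_c$.
\end{proof}

\subsection{The polar multiplicities at infinity.}
Let $\bX:=\{f-tx_n^d=0\}\subset\bP^n\times\bC$, with fibres $\bX_t$ over $\bC$. Over $U\m\cH$, the space $\bX$ is the graph of $\tau$. The polar curve of $(s,\tau)$ is the closure in $\bX$ of the critical locus of $(s,\tau)$ on this graph, from which the critical points of $\tau$ have been removed. By definition \cite[Definition 4.5]{ST}, $\lambda(p,t)$ is the intersection multiplicity at $(p,t)$ of this curve with $\bX_t$. It is zero if the curve does not pass through $(p,t)$.\footnote{In \cite{ST}, these numbers are attached to the $t$-singularities at infinity of $P$. At a $t$-regular point, $\mathrm d\tau$ does not vanish on any limit of tangent spaces to the levels of $s$, so the polar curve is empty there. Summing over all points, as in \eqref{eq:ab}, thus gives the same $\beta$.}

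Let $t\neq0$. Near $(p,t)$ the graph contains no point of $V$ and, as $K$ is finite, no critical point of $\tau$. Moreover $\partial\tau/\partial x_i=f_i/s^d$ for $1\le i\le n-1$. The branches of the polar curve at $(p,t)$ are therefore the lifts of those branches $\gamma$ along which $\tau\to t$, with the same multiplicities. This shows that
\begin{equation}\label{eq:lambda}
\sum_{t\ne0}\lambda(p,t)=\sum_\gamma\lambda_\gamma,\qquad
\lambda_\gamma:=\begin{cases}\ord_\gamma(\tau-t)&\text{if $\tau\to t\in\bC^*$ along $\gamma$,}\\[2pt]
0&\text{if $\tau\to0$ or $\infty$ along $\gamma$.}\end{cases}
\end{equation}

\section{Euler's relation and the quantization formula}\label{s:quant}

We first prove the formula on a single branch, and then take the sum.

\begin{lemma}\label{l:key}
On every branch $\gamma$ one has $\ord_\gamma\varphi=\ord_\gamma s+\lambda_\gamma$, and this number is finite and positive.
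\end{lemma}

\begin{proof}
By \eqref{eq:two},
\[
\frac{\tau'}{\tau}=\frac{g'}{g}-d\cdot\frac{s'}{s}=\frac{(sf_n-d\cdot g)\,s'}{sg}=-\frac{f_0\,s'}{sg}=-\frac{\varphi}{s}\cdot\frac{g'}{g}.
\]
This is \eqref{eq:key}, and the right side is not identically zero. Since $g(p)=0$, the function $g'/g$ has a simple pole, so that
\[
\ord_\gamma\varphi=\ord_\gamma s+\ord_\gamma(\tau'/\tau)+1 .
\]
If $\tau$ tends to $0$ or $\infty$, then $\tau'/\tau$ has order $-1$. If $\tau$ tends to $t\in\bC^*$, then it has order $\ord_\gamma(\tau-t)-1$. In both cases the order is $\lambda_\gamma-1$. Positivity follows from $s(p)=0$.
\end{proof}

\begin{theorem}\label{t:main}
Let $V\subset\bP^n$ be any hypersurface and let $\cH$ be an admissible hyperplane. The local degrees of Proposition \ref{p:degree} are
\[
m_p=\mu_p(P)\ \text{ for }p\in K,\qquad m_p=\alpha_p(V,\cH)+\sum_{t\ne0}\lambda(p,t)\ \text{ for }p\in S .
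\]
Consequently $\pol(V)=\alpha(V,\cH)+\beta(V,\cH)$.
\end{theorem}

\begin{proof}
For $p\in K$, take $\xi=\cH$ in Proposition \ref{p:degree}. In the chart $x_n=1$, the equation $\grad f=\xi$ reads $\partial P/\partial x_0=\cdots=\partial P/\partial x_{n-1}=0$. Its only solution in $B_p$ is $p$, with multiplicity $\mu_p(P)$.

For $p\in S$, use the coordinates of \S\ref{s:branches}, with $B_p\subset U$, and take $\xi=[c:0:\cdots:0:1]$ for a small $c\ne0$. This is the hyperplane $\{s=-c\}$, so Proposition \ref{p:degree} applies by \eqref{eq:sard}. Outside $V$, the equation $\grad f=\xi$ reads $f_1=\cdots=f_{n-1}=0$, $\varphi=c$. By \eqref{eq:count}, Lemma \ref{l:key}, Lemma \ref{l:Le} and \eqref{eq:lambda},
\[
m_p=\sum_\gamma\ord_\gamma\varphi=\sum_\gamma\ord_\gamma s+\sum_\gamma\lambda_\gamma=\alpha_p(V,\cH)+\sum_{t\ne0}\lambda(p,t).
\]

At a point of $(V\cap\cH)\m S$ there are no branches, by Lemma \ref{l:curve}, so its terms in \eqref{eq:ab} vanish. Hence $\alpha(V,\cH)+\beta(V,\cH)=\sum_{p\in S\cup K}m_p=\pol(V)$.
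\end{proof}

\begin{example}
The cubic surface $f=x^2z+y^2w-xy^2-y^3=0$ of \cite[Example 5.6]{ST} is singular along a line. For $\cH=\{w=0\}$ and the coarsest Whitney stratification, $K$ is empty and $S$ consists of the point $p=\{x=y=w=0\}$. In the chart $z=1$ there is one polar branch, of multiplicity one, given by $x=y^2/2$ and $w=y(3+y)/2$. On it,
\[
s=\frac{y(3+y)}2,\qquad
\tau=\frac{2(2+y)}{(3+y)^3}=\frac4{27}-\frac{2y}{27}+\cdots,\qquad
\varphi=\frac{f_z}{f_w}=\frac{y^2}4 .
\]
Thus $\alpha_p(V,\cH)=1$, $\lambda(p,\frac4{27})=1$, and $\pol(V)=m_p=2$.
\end{example}

\section{Lower bounds for the polar degree}\label{s:bounds}

For $p\in V$, let $\alpha_p(V)$ denote the value of $\alpha_p(V,\cH)$ for a general hyperplane $\cH$ through $p$. At an isolated singular point of a reduced $V$, it is the sectional Milnor number in Huh's bound \cite[Theorem 2]{Huh}. Recall that $V$ is a cone with apex $p=[p_0:\cdots:p_n]$ when the polynomial $\sum p_if_i$ is zero. To apply Theorem \ref{t:main} one needs admissible hyperplanes through $p$, and a dimension count provides them.

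\begin{corollary}[{\cite[Remark 4.3 and Corollary 6.6]{ST}}]
If $V$ is not a cone with apex $p\in V$, then a general hyperplane through $p$ is admissible, and $\pol(V)\ge\alpha_p(V)$.
\end{corollary}

\begin{proof}
The hyperplanes through $p$ form a linear system $p^\perp\subset\check\bP^n$ of dimension $n-1$, whose only base point is $p$. By Bertini's theorem, its general member has $S\subset\{p\}$. The preimage of $p^\perp$ in $\bP^n\m V$ under $\grad f$ is defined by $\sum p_if_i=0$, so it has dimension at most $n-1$. Its fibre $K$ over a general member of $p^\perp$ is therefore finite. The inequality now follows from Theorem \ref{t:main}, all of whose terms are non-negative.
\end{proof}

\begin{thebibliography}{MRW}

\bibitem[BMM]{BMM} J. Brian\c con, Ph. Maisonobe, M. Merle, \emph{Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom}, Invent. Math. 117 (1994), 531--550.

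\bibitem[Ch]{Ch} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, Dordrecht, 1989.

\bibitem[DP]{DP} A. Dimca, S. Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. 158 (2003), 473--507.

\bibitem[Do]{Do} I. Dolgachev, \emph{Polar Cremona transformations}, Michigan Math. J. 48 (2000), 191--202.

\bibitem[Huh]{Huh} J. Huh, \emph{Milnor numbers of projective hypersurfaces with isolated singularities}, Duke Math. J. 163 (2014), 1525--1548.

\bibitem[Le]{Le} L\^e D. T., \emph{Sur les cycles \'evanouissants des espaces analytiques}, C. R. Acad. Sci. Paris S\'er. A-B 288 (1979), A283--A285.

\bibitem[MRW]{MRW} L. Maxim, J. I. Rodriguez, B. Wang, \emph{A Morse theoretic approach to non-isolated singularities and applications to optimization}, arXiv:2002.00406.

\bibitem[MT]{MT} L. Maxim, M. Tib\u ar, \emph{Morse numbers of complex polynomials}, arXiv:2307.04032.

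\bibitem[Pa]{Pa} A. Parusi\'nski, \emph{Limits of tangent spaces to fibres and the $w_f$ condition}, Duke Math. J. 72 (1993), 99--108.

\bibitem[ST]{ST} D. Siersma, M. Tib\u ar, \emph{Polar degree and vanishing cycles}, J. Topol. 15 (2022), 1807--1832; arXiv:2103.04402.

\bibitem[Te]{Te} B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque 7--8 (1973), 285--362.

\bibitem[Ti]{Ti} M. Tib\u ar, \emph{Polynomials and vanishing cycles}, Cambridge Tracts in Mathematics 170, Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
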